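\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parag}[theorem]{}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\f}{\mathfrak{f}}

\title{Desingularization of wild quotients in arbitrary dimension.\\
Orbit algebras along a divisor and their properties.}
\author{Claude}
\date{Autonomous unpublished manuscript}

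\begin{document}
\maketitle

\begin{abstract}
We resolve a class of wild quotient singularities over an algebraically closed
field of any characteristic $p>0$, with no bound on the dimension or on the
order of the wild inertia groups. The class contains the quotient of a product
of ordinary curves by any finite group acting diagonally, and one of the curves
may be replaced by an arbitrary curve. It also contains $V/G$ for every finite
group $G$ and every direct sum $V$ of representations $\Sym^jU$ with
$\dim U=2$ and $j<p$.

The main tool is a finite algebra, the $E$-orbit algebra, attached to a group
action and a normal crossing divisor $E$. Where it is free, the wild quotient
has only tame quotient singularities. For the actions above, the obstruction to
freeness is a monomial ideal, and combinatorial blow ups remove it.
\end{abstract}

\section*{Introduction}

In characteristic $p>0$, resolution of singularities is known up to dimension
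three, by Cossart and Piltant \cite{CP}. In every dimension it is known for
binomial varieties, by Bierstone and Milman \cite{BM} and by Blanco
\cite{Blanco}, and for tame quotient singularities, by Bergh and Rydh
\cite{BR}. Perry and Schreieder \cite{PS} resolve singularities in large
characteristic, by arranging that no wild ramification occurs.
\medskip

By de Jong \cite{dJ}, every variety has a purely inseparable alteration of the
form $Y/G$, with $Y$ smooth and $G$ finite. So, up to purely inseparable maps,
the problem that remains is the resolution of \emph{wild} quotients. Little is
known about them in high dimension. Fan and Li \cite{FL} treat linear actions
of $\mathbb{Z}/p$, and Posva, R\"osler and Yasuda \cite{PRY} treat linear
actions of $\alpha_p$. Quotients of a product of two curves were studied by
Lorenzini \cite{Lor} and by Ito and Schr\"oer \cite{IS}. Schilson \cite{Sch}
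computed the singularities of Kummer varieties of products of elliptic curves
in characteristic $2$.
\medskip

In this paper the wild inertia groups can be arbitrarily large. We show
(Theorem \ref{main}) that $Y/G$ has a projective resolution when $G$ acts
diagonally on a product $Y$ whose factors are
\begin{itemize}
\item one smooth curve with an arbitrary action;
\item any number of curves on which the action is of Artin--Schreier type, for
example ordinary curves with arbitrary actions;
\item any number of admissible linear representations, for example symmetric
powers of degree $<p$ of two-dimensional representations.
\end{itemize}
No condition relates the actions on different factors. This is the point of the
theorem: a resolution of each $Y_i/G$ does not give one of $(\prod Y_i)/G$, as
the case of curves already shows. We do not resolve all wild quotients, and the
limits of the method are stated in Remark \ref{limits}.
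\medskip

The proof rests on a criterion valid for wild inertia groups of any order
(Theorem \ref{criterion}). For $\mathbb{Z}/p$, its predecessors are the
regularity criterion of Kir\'aly and L\"utkebohmert \cite{KL} and the criterion
of Totaro \cite{Tot} for a quotient to be toric. We divide by the whole wild
inertia group in one step, so we never have to follow the action on an
intermediate quotient. Three classical ideas enter: the ratios $\sigma(x)/x$ of
logarithmic ramification theory \cite{KS}, quotients by flat equivalence
relations \cite[Exp.~V]{SGA3}, and flattening by blowing up an ideal of minors
\cite{RG}.
\medskip

Section \ref{notdef} introduces the $E$-orbit algebra, and section \ref{props}
proves the criterion. In section \ref{homog} we compute this algebra for
curves, for representations and for products. The resolution is constructed in
section \ref{algo}.

\section{Notation and first definitions}\label{notdef}

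Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and
$G$ is a finite group. Varieties are integral and quasi-projective over $k$,
and points are closed points. A \emph{resolution} of $X$ is a projective
birational morphism from a smooth variety to $X$. Groups act on functions by
$g(f)=f\circ g^{-1}$.

\begin{parag}\label{tame}
A variety has \emph{tame quotient singularities} if it is \'etale locally the
quotient of a smooth scheme by a finite linearly reductive group scheme. The
group scheme $\mu_p$ is allowed. We use two known facts.
\begin{enumerate}
\item[(a)] A variety with tame quotient singularities is resolved by a sequence
of blow ups \cite[Theorem E]{BR}.
\item[(b)] Let $H$ be the product of a torus and a finite group of order prime
to $p$. If $H$ acts with finite stabilizers on a smooth affine variety $Z$,
then $\Spec\OO(Z)^H$ has tame quotient singularities. This follows from the
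\'etale slice theorem for linearly reductive stabilizers \cite{AHR}; see also
\cite[\S4]{BR}.
\end{enumerate}
\end{parag}

\begin{definition}
A \emph{$G$-pair} $(W,E)$ consists of a smooth variety $W$ with an action of
$G$, and a family $E=\{E_1,\ldots,E_r\}$ of smooth $G$-stable divisors with
normal crossings. The $E_i$ may be disconnected, and the action need not be
faithful.

A \emph{combinatorial blow up} is the blow up $W'\to W$ of an intersection
$E_i\cap E_j$ with $i\neq j$. It gives a $G$-pair $(W',E')$, where $E'$
consists of the strict transforms of the members of $E$ and the exceptional
divisor.
\end{definition}

\begin{notation}
For $\xi\in W$, let $(R,\m)$ be the local ring $\OO_{W,\xi}$, let
$I_\xi\subset G$ be the stabilizer, and let $x_1,\ldots,x_s$ be equations of
the members of $E$ through $\xi$. A \emph{monomial} is a product
$x^a=x_1^{a_1}\cdots x_s^{a_s}$ with $a_i\geq0$.

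For a $p$-subgroup $P\subset I_\xi$, let $\Fun(P,R)$ be the $R$-algebra of all
maps $P\to R$, with pointwise operations. We identify $R$ with the constant
maps. The \emph{orbit} of $f\in R$ is the element
$$\widetilde f\in\Fun(P,R),\qquad \widetilde f(\sigma)=\sigma(f).$$
The map $f\mapsto\widetilde f$ is a homomorphism of $k$-algebras. Each
$\sigma(x_i)/x_i$ is a unit of $R$, so $\widetilde{x_i}/x_i$ is a unit of
$\Fun(P,R)$.
\end{notation}

\begin{definition}
The \emph{$E$-orbit algebra} of $P$ at $\xi$ is the $R$-subalgebra
$$\A_\xi(P)=R\big[\,\widetilde f\ (f\in R),\
\widetilde{x_1}/x_1,\ldots,\widetilde{x_s}/x_s\,\big]\subset\Fun(P,R).$$
The \emph{orbit ideal} $\f_\xi(P)\subset R$ is generated by the determinants
$$\det\big(\varphi_j(\sigma)\big)_{1\leq j\leq|P|,\ \sigma\in P},\qquad
\varphi_1,\ldots,\varphi_{|P|}\in\A_\xi(P).$$
\end{definition}

\begin{remark}\label{span}
By multilinearity, it suffices to take the $\varphi_j$ in any set that spans
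$\A_\xi(P)$ as an $R$-module. If $P$ acts faithfully, then $\f_\xi(P)\neq0$ by
the linear independence of field automorphisms. If $P$ acts trivially, then
$\A_\xi(P)=R$.
\end{remark}

\begin{definition}
Let $(W,E)$ be a $G$-pair with faithful action, such that every $I_\xi$ has a
normal Sylow $p$-subgroup $P_\xi$. Put $\f_\xi=\f_\xi(P_\xi)$. The pair is
\emph{monomial} if every $\f_\xi$ is generated by monomials. It is \emph{flat}
if every $\f_\xi$ is principal.
\end{definition}

\section{Properties of the $E$-orbit algebra}\label{props}

\begin{lemma}\label{basic}
Let $\B\subset\Fun(P,R)$ be an $R$-subalgebra.
\begin{enumerate}
\item If all values of $\varphi\in\B$ are units, then $\varphi^{-1}\in\B$.
\item Suppose that $R$ is a localization of a subring $R_1$ and that
$\widetilde f\in\B$ for all $f\in R_1$. Then $\widetilde f\in\B$ for all
$f\in R$.
\item If $w$ is a unit times a monomial, then $\widetilde w/w\in\A_\xi(P)$. In
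particular $\A_\xi(P)$ does not depend on the equations $x_i$.
\item Every element of $\A_\xi(P)$ is constant modulo $\m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $\varphi$ is a root of $\prod_\sigma(X-\varphi(\sigma))\in R[X]$,
whose constant term is a unit. This gives (1), and (2) follows. Assertion (3)
holds for units and for the $x_i$, and it is multiplicative in $w$.

For (4), note that $\sigma(f)\equiv f$ modulo $\m$. The map
$\sigma\mapsto(\sigma(x_i)/x_i)(\xi)$ is a homomorphism $P\to k^*$, and it is
trivial because $P$ is a $p$-group.
\end{proof}

The ratios $\widetilde{x_i}/x_i$ are included in the definition to obtain the
following transformation rule.

\begin{proposition}[Stability under blowing up]\label{blowup}
Let $W'\to W$ be a combinatorial blow up. Let $\xi'$ be a point over $\xi$,
with local ring $R'$, and let $P\subset I_\xi$ be a $p$-subgroup. Then $P$
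fixes $\xi'$, the algebra $\A_{\xi'}(P)$ is the $R'$-span of $\A_\xi(P)$, and
$$\f_{\xi'}(P)=\f_\xi(P)R'.$$
\end{proposition}

\begin{proof}
We may assume that the center is $V(x_1,x_2)$ near $\xi$ and that $R'$ is a
localization of $R[u]$, where $u=x_2/x_1$. Then
\begin{equation}\label{ratio}
\sigma(u)=u\cdot\frac{\sigma(x_2)}{x_2}\cdot
\Big(\frac{\sigma(x_1)}{x_1}\Big)^{-1}.
\end{equation}
The last two factors are congruent to $1$ modulo $\m$, so $P$ acts trivially on
the fiber over $\xi$.

Let $\B$ be the $R'$-span of $\A_\xi(P)$. It is an $R'$-algebra. By
(\ref{ratio}) it contains $\widetilde u/u$ and $\widetilde u$, hence all orbits
of elements of $R'$, by Lemma \ref{basic}(2). The equations of $E'$ at $\xi'$
are among $x_1,u,x_3,\ldots,x_s$. So $\A_{\xi'}(P)\subset\B$. Conversely, each
$x_i$ is a unit times a monomial at $\xi'$, so $\B\subset\A_{\xi'}(P)$ by Lemma
\ref{basic}(3). The formula for the orbit ideal follows from Remark \ref{span}.
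\end{proof}

\begin{lemma}\label{cramer}
If $P$ acts faithfully and $\f_\xi(P)$ is principal, then $\A_\xi(P)$ is a free
$R$-module.
\end{lemma}

\begin{proof}
Since $R$ is local, $\f_\xi(P)$ is generated by one of the determinants, say
that of $\varphi_1,\ldots,\varphi_{|P|}$. This determinant is not zero. By
Cramer's rule, every element of $\A_\xi(P)$ is an $R$-linear combination of the
$\varphi_j$, in a unique way.
\end{proof}

The next lemma is a special case of the theory of flat equivalence relations
\cite[Exp.~V]{SGA3}. We include the short proof.

\begin{lemma}\label{flatorbit}
Let a finite group $P$ act on a regular local ring $S$. If the $S$-span of
$\{\widetilde f\mid f\in S\}$ in $\Fun(P,S)$ is free, then $S^P$ is regular.
\end{lemma}

\begin{proof}
By Nakayama's lemma the span has a basis of the form
$\widetilde{f_1},\ldots,\widetilde{f_n}$. So for each $f\in S$ there are unique
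$a_j\in S$ such that
$$\sigma(f)=\sum_ja_j\,\sigma(f_j)\quad\text{for all }\sigma\in P.$$
Applying $\rho\in P$, we see that the elements $\rho(a_j)$ satisfy the same
equations. Hence $a_j\in S^P$, and $f=\sum a_jf_j$. A linear relation among the
$f_j$ over $S^P$ gives the same relation among the $\widetilde{f_j}$. Thus $S$
is free over the local ring $S^P$. Both the noetherian property and regularity
descend along faithfully flat maps.
\end{proof}

\begin{theorem}\label{criterion}
If $(W,E)$ is a flat $G$-pair, then $W/G$ has tame quotient singularities.
\end{theorem}

\begin{proof}
Fix $\xi\in W$ and write $I=I_\xi$, $P=P_\xi$. The map $W/I\to W/G$ is \'etale
at the image of $\xi$. So we may replace $G$ by $I$, and $W$ by an $I$-stable
affine neighborhood of $\xi$ on which $E=\{V(x_1),\ldots,V(x_s)\}$.

Put $T=\Spec\OO(W)[v_1^{\pm1},\ldots,v_s^{\pm1}]$, and extend the action of $I$
by declaring the rational functions $v_i/x_i$ invariant:
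$$g(v_i)=v_i\cdot\frac{g(x_i)}{x_i}.$$
This action commutes with the torus $\mathbb{G}_m^s$ that scales the $v_i$. The
point $\tau=(\xi,1,\ldots,1)$ is fixed by $P$. Let $S=\OO_{T,\tau}$.

The $S$-span of the orbits of the elements of $S$ is an $S$-algebra. By Lemma
\ref{basic}(2), it is generated by the $\widetilde f$ with $f\in R$ and by the
elements $\widetilde{v_i}=v_i\cdot\widetilde{x_i}/x_i$. The $v_i$ are units, so
this algebra is the $S$-span of $\A_\xi(P)$. As $S$ is flat over $R$, it equals
$\A_\xi(P)\otimes_RS$, which is free by Lemma \ref{cramer}. By Lemma
\ref{flatorbit}, the variety $Z=T/P$ is smooth at the image of $\tau$.

Since $P$ is normal in $I$, the group $H=\mathbb{G}_m^s\times I/P$ acts on $Z$.
The preimage in $T$ of the singular locus of $Z$ is stable under
$\mathbb{G}_m^s\times I$. It is therefore the preimage of a closed $I$-stable
subset of $W$, and this subset does not contain $\xi$. After shrinking $W$, we
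may assume that $Z$ is smooth.

The torus acts freely on $T$ and $I$ is finite, so $H$ acts on $Z$ with finite
stabilizers. The order of $I/P$ is prime to $p$, and $\OO(Z)^H=\OO(W)^I$. Now
apply \ref{tame}(b).
\end{proof}

\section{Homogeneous pairs}\label{homog}

\begin{definition}
A $G$-pair $(W,E)$ is \emph{homogeneous} if the following hold at every point
$\xi$.
\begin{enumerate}
\item[(H1)] The image of $I_\xi$ in $\Aut(W)$ has a normal Sylow $p$-subgroup.
\item[(H2)] For every $p$-subgroup $P\subset I_\xi$, the $R$-algebra
$\A_\xi(P)$ is generated by elements $x^a\lambda$, where $x^a$ is a monomial
and $\lambda:P\to k$ is a map with values in $k$.
\end{enumerate}
\end{definition}

\subsection{Curves}

For a smooth curve $C$ with an action of $G$, let $E_C$ be the finite set of
points fixed by a nontrivial element of the image of $G$ in $\Aut(C)$. Then
$(C,E_C)$ is a $G$-pair. It always satisfies (H1), the Sylow subgroup being the
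wild inertia group.

\begin{definition}
The action on $C$ is of \emph{Artin--Schreier type} if for every $\xi\in C$
there is an element $z$ in the fraction field of $\widehat\OO_{C,\xi}$ such
that $z$ has a pole of order prime to $p$, and $\sigma(z)-z\in k$ for all
$\sigma$ in the wild inertia group at $\xi$.
\end{definition}

\begin{lemma}\label{curveex}
The action on $C$ is of Artin--Schreier type in each of these cases.
\begin{enumerate}
\item All wild inertia groups have order at most $p$.
\item The action is weakly ramified, that is, all second ramification groups
are trivial.
\item The curve $C$ is projective and ordinary, that is, its $p$-rank equals
its genus.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\subset\Aut(C)$ be the wild inertia group at $\xi$, and write
$\widehat\OO_{C,\xi}=k[[x]]$. If $P=1$, take $z=1/x$. Assume $P\neq1$.

(1) By Artin--Schreier theory, $k((x))$ is generated over $k((x))^P$ by a root
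of $z^p-z=f$, where $f$ has a pole of order $m$ prime to $p$. Then $z$ has a
pole of order $m$ in $k((x))$, and $\sigma(z)-z\in\mathbb{F}_p$.

(2) Write $\sigma(1/x)-1/x=\lambda(\sigma)+c_\sigma$, with
$\lambda(\sigma)\in k$ and $c_\sigma\in xk[[x]]$. Then $c$ is a cocycle. For a
weakly ramified action, the ideal $xk[[x]]$ is a free module over the group
ring $k[[x]]^P[P]$, by \cite[Theorem 1.1]{Koeck}. So $c_\sigma=\sigma(b)-b$ for
some $b\in xk[[x]]$. Take $z=1/x-b$.

(3) In genus at least $2$, every finite group action on an ordinary curve is
weakly ramified \cite[Theorem 2]{Nak}. In genus $0$, the group $P$ acts by
translations in a coordinate with a pole at $\xi$. In genus $1$, the stabilizer
of a point of an ordinary curve has order $2$ if $p\leq3$, and order dividing
$12$ if $p>3$. So case (1) applies.
\end{proof}

\begin{proposition}\label{curves}
If the action on $C$ is of Artin--Schreier type, then $(C,E_C)$ is homogeneous.
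\end{proposition}

\begin{proof}
Let $P\subset I_\xi$ be a $p$-subgroup that acts nontrivially on $C$. Then
$\xi\in E_C$. Let $x$ be a uniformizer at $\xi$, let $m$ be the order of the
pole of $z$, and put $\lambda(\sigma)=\sigma(z)-z$. We show that
$$\A_\xi(P)=R[x^m\lambda].$$
Both sides are submodules of the finite module $\Fun(P,R)$. So it suffices to
compare their completions, which are closed subalgebras of
$\Fun(P,\widehat R)$.

As $p\nmid m$, there is a uniformizer $y$ of $\widehat R$ with $y^{-m}=z$. The
completion of $\A_\xi(P)$ contains the orbits of all elements of
$\widehat R=k[[y]]$. Since $x/y$ is a unit, this completion is
$\widehat R[\widetilde y/y]$. Now
$$(\widetilde y/y)^{-m}=1+y^m\lambda,\qquad
\widetilde y/y=\sum_{l\geq0}\binom{-1/m}{l}(y^m\lambda)^l .$$
The second formula holds because $\widetilde y/y\equiv1$ modulo $y$, and its
coefficients are $p$-integral. Therefore
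$\widehat R[\widetilde y/y]=\widehat R[y^m\lambda]=\widehat R[x^m\lambda]$.
\end{proof}

\subsection{Linear representations}

For an endomorphism $N$ with $N^p=0$, put $\exp(N)=\sum_{l<p}N^l/l!$. The
logarithm truncated at the same order is inverse to $\exp$.

\begin{definition}\label{admissible}
A representation $V$ of $G$ is \emph{admissible} if it satisfies both
conditions below.
\begin{enumerate}
\item A Sylow $p$-subgroup of $G$ acts on $V^*$ by operators
$\exp(\lambda(\sigma)N)$, for a single endomorphism $N$ with $N^p=0$ and
scalars $\lambda(\sigma)\in k$.
\item Either $V$ is defined over a finite field, or the image of $G$ in
$\GL(V)$ has a normal Sylow $p$-subgroup.
\end{enumerate}
\end{definition}

\begin{lemma}\label{repex}
The following representations are admissible.
\begin{enumerate}
\item $\Sym^jU\otimes\chi$, where $\dim U=2$, $0\leq j<p$ and $\chi$ is a
character.
\item Every $V$ such that $p^2$ does not divide the order of the image of $G$
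in $\GL(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a suitable basis of $U$, a Sylow subgroup acts by $e\mapsto e$,
$e'\mapsto e'+\lambda e$. On forms of degree $j<p$ this substitution is
$\exp(\lambda\,e\,\partial/\partial e')$, and the dual operators have the same
shape. If $U$ is irreducible, it is defined over a finite field, and so is
$\chi$. If $U$ is reducible, the image of $G$ is triangular, so its Sylow
$p$-subgroup is normal.

(2) Replace $G$ by its image. A Sylow subgroup $P$ is generated by an element
$\sigma$ with $(\sigma-1)^p=0$, and we take $N=\log\sigma$. The module $V$ is a
direct summand of $\operatorname{Ind}_P^G(V|_P)$, which is defined over
$\mathbb{F}_p$ by the Jordan normal form. Indecomposable modules over
$\overline{\mathbb{F}}_p$ remain indecomposable over $k$. By the Krull--Schmidt
theorem, $V$ is defined over a finite field.
\end{proof}

\begin{parag}\label{wonderful}
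We recall the wonderful models of De Concini and Procesi \cite{DCP}; see also
\cite{Li}. Let $\mathcal S$ be a finite set of nonzero subspaces of $V^*$ that
contains $V^*$ and is closed under sums. Let $W\to V$ be the blow up of the
product of the ideals $A\OO_V$, for $A\in\mathcal S$. Then $W$ is smooth. It
carries smooth divisors $D_A$, $A\in\mathcal S$, with normal crossings. The
divisors $D_A$ and $D_{A'}$ meet only if $A\subset A'$ or $A'\subset A$, and
\begin{equation}\label{pull}
A\OO_W=\OO_W\Big(-\sum_{A'\supseteq A}D_{A'}\Big).
\end{equation}
If $\mathcal S$ is $G$-stable, the disjoint unions $E_d=\bigcup_{\dim A=d}D_A$
make $(W,E)$ a $G$-pair.
\end{parag}

\begin{proposition}\label{linear}
If $V$ is admissible, there is a homogeneous $G$-pair $(W,E)$ with an
equivariant projective birational morphism $W\to V$.
\end{proposition}

\begin{proof}
If $V$ is defined over $\mathbb{F}_q$, let $\mathcal S$ be the set of all
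nonzero $\mathbb{F}_q$-rational subspaces of $V^*$. Otherwise the Sylow
subgroup of the image is normal, and we let $\mathcal S$ consist of the nonzero
subspaces $N^iV^*$, $i\geq0$. Here we take $N=0$ if that subgroup is trivial.
This chain is $G$-stable, because $kN$ is spanned by the logarithms of the
elements of the Sylow subgroup. Let $(W,E)$ be as in \ref{wonderful}, and fix
$\xi\in W$.
\medskip

\noindent\emph{Step 1: condition (H1).} Only the first case needs a proof. By
(\ref{pull}), each nonzero $\mathbb{F}_q$-rational linear form $L$ is a unit
times a monomial at $\xi$. So $g\mapsto(g(L)/L)(\xi)$ is a character of
$I_\xi$. Suppose that $g$ lies in the kernel of all these characters. Then
$(g-1)L\in\m L$ for each $L$, so $g-1$ strictly raises the order at $\xi$ of
every nonzero rational form. There are only finitely many such forms. Hence
$g-1$ is nilpotent on $V^*$. The common kernel therefore acts through a
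$p$-group, and its index in $I_\xi$ is prime to $p$.
\medskip

\noindent\emph{Step 2: generators.} Let $P\subset I_\xi$ be a $p$-subgroup
containing an element $\sigma_0$ that acts nontrivially on $V$. After
conjugating and rescaling $N$, we may assume that $P$ acts by
$\exp(\lambda(\sigma)N)$ with $N=\log\sigma_0$. Then $\lambda(1)=0$ and
$\lambda(\sigma_0)=1$. Let $\mathcal S_P$ be the set of $P$-stable members of
$\mathcal S$. For $A\in\mathcal S_P$ we have $NA\subsetneq A$, and $NA$ is
either zero or a member of $\mathcal S_P$.

For each $A\in\mathcal S$, choose $w_A\in A$ generating the ideal $AR$. It is a
unit times a monomial. We claim that
\begin{equation}\label{gens}
\A_\xi(P)=R\big[\,\widetilde L/w_A\ \big|\ A\in\mathcal S_P,\ L\in A\,\big].
\end{equation}
The inclusion $\supset$ follows from Lemma \ref{basic}(3) and the identity
\begin{equation}\label{ident}
\widetilde L/w_A=\widetilde{(L/w_A)}\cdot(\widetilde{w_A}/w_A).
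\end{equation}

For the other inclusion, let $A_1\subsetneq\cdots\subsetneq A_n=V^*$ be the
chain formed by $V^*$ and the subspaces $A$ with $\xi\in D_A$. These subspaces
have distinct dimensions, so they are $P$-stable. Let $A\in\mathcal S$, and let
$A_h$ be the smallest member of the chain containing $A$. By (\ref{pull}),
$w_A/w_{A_h}$ is a unit. Hence $R$ is a localization of the $k$-algebra
generated by $w_{A_n}$ and the fractions $L/w_{A_h}$ with $L\in A_h$. The
equations of $E$ at $\xi$ are the $w_{A_h}/w_{A_{h+1}}$, together with
$w_{A_n}$ if it is not a unit. By (\ref{ident}) and Lemma \ref{basic}(1,2), the
right side of (\ref{gens}) contains all the generators of $\A_\xi(P)$.
\medskip

\noindent\emph{Step 3: condition (H2).} For $A\in\mathcal S_P$ put
$c_A=w_{NA}/w_A\in R$, with $c_A=0$ if $NA=0$. Each nonzero $c_A$ is a unit
times a monomial. So it suffices to prove
$$\A_\xi(P)=R\big[\,c_A\lambda\ \big|\ A\in\mathcal S_P\,\big].$$
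For $L\in A$ we have
\begin{equation}\label{expand}
\frac{\widetilde L}{w_A}=\sum_{l=0}^{p-1}\frac{\lambda^l}{l!}\,
\frac{N^lL}{w_A},\qquad
\frac{N^lL}{w_A}\in c_A\,c_{NA}\cdots c_{N^{l-1}A}\,R
\quad\text{if }N^lA\neq0.
\end{equation}
Together with (\ref{gens}), this gives the inclusion $\subset$.

Conversely, we show by induction on $\dim A$ that $c_A\lambda\in\A_\xi(P)$ and
$c_A\in\m$. This is clear if $NA=0$. Otherwise choose $L\in A$ with
$NL=w_{NA}$. Then
$$\frac{\widetilde L}{w_A}-\frac{L}{w_A}=c_A\lambda\cdot\beta,\qquad
\beta=1+\sum_{l=2}^{p-1}\frac{\lambda^{l-1}}{l!}\,
\frac{N^{l-1}w_{NA}}{w_{NA}}.$$
By (\ref{expand}) for $NA$ and the induction hypothesis, $\beta$ belongs to
$\A_\xi(P)$ and all its values are congruent to $1$ modulo $\m$. So $\beta$ is
invertible in $\A_\xi(P)$, and $c_A\lambda\in\A_\xi(P)$. By Lemma
\ref{basic}(4), the map $c_A\lambda$ is constant modulo $\m$. It takes the
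value $0$ at $1$ and the value $c_A$ at $\sigma_0$. Hence $c_A\in\m$.
\end{proof}

\subsection{Products}

\begin{proposition}\label{product}
Let $C$ be a smooth curve with an arbitrary action of $G$, or a point. Let
$(W_1,E^{(1)}),\ldots,(W_n,E^{(n)})$ be homogeneous $G$-pairs. Put
$W=C\times W_1\times\cdots\times W_n$, and let $E$ consist of the pullbacks of
$E_C$ and of the members of the $E^{(i)}$. If the diagonal action on $W$ is
faithful, then $(W,E)$ is a monomial $G$-pair.
\end{proposition}

\begin{proof}
Let $\xi=(\xi_0,\ldots,\xi_n)$. By (H1), the group $I_\xi$ embeds in a product
of groups with normal Sylow $p$-subgroups. So it has a normal Sylow
$p$-subgroup $P$.

Put $R_0=k$ if $P$ acts trivially on $C$. Otherwise put $R_0=\OO_{C,\xi_0}$,
and note that $\xi_0\in E_C$. In both cases, every nonzero element of $R_0$ is
a unit times a monomial.

The ring $R$ is a localization of the tensor product of the local rings of the
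factors. By Lemma \ref{basic}(2), the algebra $\A_\xi(P)$ is generated over $R$
by the algebras $\A_{\xi_i}(P)$. Multiplying their generators and using (H2),
we find that $\A_\xi(P)$ is spanned as an $R$-module by elements
$$x^a\psi,\qquad\psi\in\Fun(P,R_0).$$
The determinant of $|P|$ such elements $x^{a_j}\psi_j$ is
$$x^{\sum_ja_j}\cdot\det\big(\psi_j(\sigma)\big),$$
and the second factor lies in $R_0$. So each determinant is zero or a unit
times a monomial. By Remark \ref{span}, the ideal $\f_\xi$ is generated by
monomials.
\end{proof}

\begin{remark}
The maps $\lambda$ that come from different factors may satisfy arbitrary
algebraic relations. These relations decide which monomials occur in $\f_\xi$,
but $\f_\xi$ remains a monomial ideal. This is why no hypothesis of general
position is needed.
\end{remark}

\section{Algorithm of resolution}\label{algo}

\subsection{Combinatorial step}

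The next lemma is the combinatorial resolution of a binomial $x^a-x^b$; compare
\cite{BM,Blanco}. We recall the argument of Goward \cite{Gow}, to make clear
that the centers are $G$-stable.

\begin{lemma}\label{goward}
Let $(W,E)$ be a $G$-pair and let $D=\sum c_iE_i$, with $c_i\in\mathbb{Z}$.
After finitely many combinatorial blow ups, the pullback of $D$ or its negative
is effective near each point.
\end{lemma}

\begin{proof}
Call $\{i,j\}$ \emph{bad} if $c_ic_j<0$ and $E_i\cap E_j\neq\emptyset$. Give it
the weight
$$\big(\max(|c_i|,|c_j|),\ \min(|c_i|,|c_j|)\big),$$
and order the weights lexicographically. Blow up $E_i\cap E_j$ for a bad pair
of maximal weight $(\alpha,\beta)$. Changing the sign of $D$ if necessary, we
may assume $c_i=\alpha$ and $c_j=-\beta$. The strict transforms of $E_i$ and
$E_j$ are disjoint, and the exceptional divisor has coefficient
$\alpha-\beta\geq0$.

A new bad pair consists of the exceptional divisor and some $E_l$ with $c_l<0$.
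It can only occur if $\alpha>\beta$. Such an $E_l$ meets $E_i$, so
$|c_l|\leq\beta$ by maximality. Both entries of the new weight are then smaller
than $\alpha$. Thus either the maximal weight drops, or the number of pairs
that attain it drops. The process ends when there are no bad pairs.
\end{proof}

\begin{proposition}\label{flatten}
Every monomial $G$-pair becomes flat after finitely many combinatorial blow
ups.
\end{proposition}

\begin{proof}
We first show that finitely many monomials are involved. Fix a $p$-subgroup
$P\subset G$, and let $W_P=\{\xi\in W\mid P_\xi=P\}$. A point $\xi\in W_P$ has
a $P$-stable affine neighborhood $U$ on which each $E_i$ has an equation $x_i$.
The orbits of the elements of $\OO(U)$ and the ratios $\widetilde{x_i}/x_i$
generate an $\OO(U)$-subalgebra of $\Fun(P,\OO(U))$. Its determinants generate
an ideal $\f_U\subset\OO(U)$. By Lemma \ref{basic}(2), the stalk of $\f_U$ at
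any $\eta\in W_P\cap U$ is $\f_\eta$. So the monomials that generate $\f_\xi$
also generate $\f_\eta$, for all $\eta\in W_P$ near $\xi$.

The space $W_P$ is noetherian, and there are finitely many $P$. Hence there is
a finite set $\mathcal D$ of divisors $\sum a_iE_i$ such that every $\f_\xi$ is
generated by the local equations of some members of $\mathcal D$.

Apply Lemma \ref{goward} in turn to the pullbacks of all differences $D-D'$,
with $D,D'\in\mathcal D$. Its conclusion is preserved by later blow ups. At
each point $\xi'$ of the resulting pair, the equations of the pullbacks of the
members of $\mathcal D$ are totally ordered by divisibility.

Let $\xi\in W$ be the image of $\xi'$. By Proposition \ref{blowup} we have
$P_\xi\subset I_{\xi'}\subset I_\xi$. So $P_\xi$ is the normal Sylow
$p$-subgroup of $I_{\xi'}$. By the same proposition $\f_{\xi'}=\f_\xi R'$, and
this ideal is principal.
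\end{proof}

\subsection{Resolution of the quotient}

\begin{theorem}[Resolution of wild quotients]\label{main}
Let a finite group $G$ act diagonally on
$$Y=C_0\times C_1\times\cdots\times C_m\times V_1\times\cdots\times V_n,
\qquad m,n\geq0,$$
where
\begin{itemize}
\item $C_0$ is a point, or a smooth curve with an arbitrary action;
\item $C_1,\ldots,C_m$ are smooth curves with actions of Artin--Schreier type;
\item $V_1,\ldots,V_n$ are admissible representations.
\end{itemize}
Then there is an equivariant projective birational morphism $W\to Y$ such that
$W$ is smooth and $W/G$ has tame quotient singularities. In particular, $Y/G$
has a resolution.
\end{theorem}

\begin{proof}
Replacing $G$ by its image, we may assume that the action is faithful. The
construction has three steps.
\begin{enumerate}
\item Replace each $V_i$ by the homogeneous pair of Proposition \ref{linear}.
The pairs $(C_i,E_{C_i})$ with $i\geq1$ are homogeneous by Proposition
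\ref{curves}. By Proposition \ref{product}, the product of all these pairs with
$C_0$ is a monomial $G$-pair.
\item By Proposition \ref{flatten}, combinatorial blow ups turn it into a flat
pair $(W,E)$. By Theorem \ref{criterion}, $W/G$ has tame quotient
singularities.
\item Resolve $W/G$ by \ref{tame}(a).
\end{enumerate}
The morphism $W/G\to Y/G$ is proper and birational. It is projective because
$W/G$ is quasi-projective.
\end{proof}

Lemmas \ref{curveex} and \ref{repex} now give the following cases.

\begin{corollary}
Let $C_0,\ldots,C_m$ be smooth projective curves, and let $G$ be any finite
subgroup of $\prod_i\Aut(C_i)$. Suppose that, for each $i\geq1$, the curve
$C_i$ is ordinary, or the action on $C_i$ is weakly ramified, or its wild
inertia groups have order at most $p$. Then $(C_0\times\cdots\times C_m)/G$ has
a resolution.
\end{corollary}

\begin{corollary}
The quotient $V/G$ has a resolution in each of the following cases.
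\begin{enumerate}
\item $G$ is any finite group and $V=\bigoplus_i\Sym^{j_i}U_i\otimes\chi_i$,
where the $U_i$ are arbitrary representations of dimension two, the $\chi_i$
are characters, and $j_i<p$. This includes every direct sum of representations
of dimension at most two.
\item $G$ is any subgroup of $\GL_2(\mathbb{F}_q)$, with $q$ a power of $p$,
and $V$ is a direct sum of Frobenius twists of the modules $\Sym^jk^2$ with
$j<p$.
\item $V=\bigoplus_iV_i$ and $G$ is any subgroup of $\prod_iG_i$, where each
$G_i\subset\GL(V_i)$ is a finite group of order not divisible by $p^2$. This
includes every permutation group whose orbits have fewer than $2p$ elements.
\end{enumerate}
\end{corollary}

\begin{remark}\label{limits}
Theorem \ref{criterion} and Proposition \ref{flatten} apply to any monomial
pair, but we do not know how to make an arbitrary action monomial. For example,
let $\mathbb{Z}/p$ act on $B\times\mathbb{A}^n$ by $y_j\mapsto y_j+f_j$, where
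$B$ is smooth and affine and $f_j\in\OO(B)$. Take $E=\emptyset$, put
$J=(f_1,\ldots,f_n)$, and let $\lambda$ be the inclusion
$\mathbb{Z}/p\subset k$. At a fixed point, the orbit algebra is
$\bigoplus_{l<p}J^l\lambda^l$, and the orbit ideal is $J^{p(p-1)/2}$. So
flattening general actions is tied to the principalization of arbitrary ideals.

The proof of Proposition \ref{product} uses that $R_0$ has dimension at most
one, so it does not allow two curves with arbitrary actions. Faithful linear
actions of $\mathbb{Z}/p^e$ with $e\geq2$ are not covered either.
\end{remark}

\end{document}
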